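\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\diag}{diag}
\newcommand{\alc}{\mathfrak a}

\begin{document}

\title{Folded segments and the Newton strata of cordial Iwahori double cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mili\'cevi\'c and Viehmann that a cordial Iwahori double coset has a saturated Newton poset, and that its Newton strata have the expected codimensions and closures. We bound the codimensions by following a folded line segment in one apartment, and we prove purity by estimating coefficients of Laurent series. Neither deformation theory nor the dimension formula for affine Deligne-Lusztig varieties is used.
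\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a quasi-split connected reductive group over $F=\mathbb F_q(\!(t)\!)$, and let $\sigma$ be the Frobenius of $\breve F=\overline{\mathbb F}_q(\!(t)\!)$. The group $G(\breve F)$ is partitioned in two ways: into the double cosets $IxI$ of an Iwahori subgroup, with $x$ in the Iwahori-Weyl group $\widetilde W$, and into the $\sigma$-conjugacy classes $[b]$, which form a poset $B(G)$. The intersections
$$\mathcal N_{[b],x}=[b]\cap IxI$$
are the Newton strata of $IxI$. The non-empty ones are indexed by a finite set $B(G)_x$, whose largest element is the class $[b_x]$ at the generic point. In general $B(G)_x$ has gaps, and a stratum can have components of different dimensions. Mili\'cevi\'c and Viehmann \cite{MV} found a numerical condition on $[b_x]$ that excludes both phenomena. The purpose of this paper is to prove their theorem directly.

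\subsection{Statement of the main theorem}

Following \cite{MV}, we call $x$ \emph{cordial} if
\begin{equation}\label{cordial}
\ell(x)-\ell(\eta(x))=\langle 2\rho,\nu(b_x)\rangle-\defect(b_x).
\end{equation}
The notation is recalled in Section \ref{sec:notation}. A subset of $B(G)$ is \emph{saturated} if it contains every class lying between two of its elements.

\begin{thm}[{\cite[Thm.~1.1]{MV}}]\label{main}
If $x$ is cordial, then $B(G)_x$ is saturated, and every $[b]\in B(G)_x$ has the following properties.
\begin{enumerate}
\item[(a)] All irreducible components of $\mathcal N_{[b],x}$ have the same codimension in $IxI$. It is the length of a longest chain from $[b]$ to $[b_x]$, whether chains are taken in $B(G)_x$ or in $B(G)$.
\item[(b)] The closure of $\mathcal N_{[b],x}$ in $IxI$ is $\bigcup_{[b']\leq[b]}\mathcal N_{[b'],x}$.
\end{enumerate}
\end{thm}

We prove this in the generality of \cite{MV}, so with no condition on $q$, on the ramification of $G$, or on the regularity of $x$. The examples of cordial elements in \cite[Thm.~1.2]{MV} are a separate matter, which we do not discuss.

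The proof in \cite{MV} follows Viehmann's strategy \cite{Vi13}, \cite[Lem.~5.12]{Vi15} of playing a lower bound for the codimensions against purity. It has three substantial ingredients. First, an almost product structure on deformation spaces relates Newton strata to affine Deligne-Lusztig varieties; for the comparison of dimensions one can instead use \cite[Thm.~2.23]{He16a}. Second, He's inequality \cite[Thm.~2.30]{He16a} bounds the dimensions of these varieties. It is deduced from the dimension formula in the affine Grassmannian, which rests on a reduction to superbasic classes \cite{GHKR06} and on the combinatorics of extended semi-modules and their generalizations \cite{Vi06,Ha15a}. Third, one needs the purity theorem of de Jong and Oort \cite{dJO} as strengthened by Yang \cite{Ya} and Hamacher \cite{Ha17}.

We keep Viehmann's strategy but quote none of these results. The main simplification is in Section \ref{sec:codim}, where the lower bound is proved for all $G$ and all $[b]$ at once. The bound comes down to counting the folds of a folded line segment. Along such a path, the number of root hyperplanes between the position and the velocity can only decrease. It drops by at most $\ell(\eta(x))$ in total. Each fold costs at least $1$, and the motion of the position costs at least $\defect(b)$. So there are at most $\ell(\eta(x))-\defect(b)$ folds, which is exactly the estimate required. In Section \ref{sec:purity} we prove purity by a variant of Gauss's lemma, and then deduce Theorem \ref{main}.

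Besides standard structure theory (Bruhat-Tits, Dieudonn\'e-Manin, and Kottwitz's classification), we quote three facts, all stated in Section \ref{sec:notation} and all used in \cite{MV} as well. The first is that the Newton stratification is semicontinuous and defined at a finite level, which gives the theorem its meaning. The other two concern $B(G)$ alone: the existence of straight representatives, and the formula of Kottwitz and Hamacher for the defect.

\begin{remark}
Counting dimensions by folded galleries is a standard method \cite{GL}. It was applied to affine Deligne-Lusztig varieties in \cite{GHKR06,GHKR10,MST}, and \cite{MST} bounds the number of folds by observing that each fold moves a direction monotonically. Related bounds for the structure constants of affine Hecke algebras are due to Lusztig and Guilhot; see \cite{Gu}. Our folded segments are a variant of the Hecke paths of \cite{KM,GR}. What appears to be new is the last term of $\Delta$ in Lemma \ref{folds}, and its use to produce the defect. The purity statement is known, and its reduction to a smallest slope of multiplicity one follows \cite{Va,Vi13,Ha17}.
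\end{remark}

\section{Notation}\label{sec:notation}

Put $k=\overline{\mathbb F}_q$. Let $\Gamma$ be the absolute Galois group of $F$, with inertia subgroup $I_F$. Fix a maximal $\breve F$-split torus $S$ that is defined over $F$ and contains a maximal split torus. Let $T$ be its centralizer and $W$ its Weyl group over $\breve F$. The Iwahori subgroup $I$ belongs to a $\sigma$-stable open alcove $\alc$ in the apartment of $S$. We identify this apartment with $V=X_*(S)_{\mathbb R}$, taking a $\sigma$-fixed special vertex of $\alc$ as the origin. The open Weyl chamber $C\supset\alc$ then defines a Borel subgroup $B$ over $F$. The walls are the hyperplanes $\alpha=n$, with $n\in\mathbb Z$ and $\alpha$ in a reduced root system $\Sigma$.

The group $\widetilde W=X_*(T)_{I_F}\rtimes W$ acts on $V$, with $t^\mu$ translating by $\mu$. We write $\bar z\in W$ for the linear part of $z\in\widetilde W$, and we use the same letter for $z$ and a representative in $G(\breve F)$. Throughout we fix
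$$x=t^{v\lambda}w\quad\text{with } v,w\in W \text{ and } x\alc\subset vC,\qquad\text{and we put}\quad \eta(x)=\sigma^{-1}(v^{-1}w)v.$$

A class $[b]$ is determined by its dominant Newton point $\nu(b)\in V^\sigma$ and its Kottwitz point in $\pi_1(G)_\Gamma$, and $B(G)$ is unchanged if $k$ is replaced by a larger algebraically closed field \cite{Ko97,RR}. \emph{We only consider classes with the same Kottwitz point as $x$.} These include all of $B(G)_x$. For such classes, $[b]\leq[c]$ means that $\nu(c)-\nu(b)$ is a non-negative combination of simple coroots. The defect is $\defect(b)=\rk_FG-\rk_FJ_b$, where $J_b$ is the $\sigma$-centralizer of $b$. As usual, $2\rho$ is the sum of the positive roots.

\subsection{Straight elements}

Every $[b]$ contains an element $y\in\widetilde W$ that is \emph{straight}, meaning that $\ell(y)=\langle2\rho,\nu(b)\rangle$; see \cite[Thm.~3.7]{He14} and \cite[Sec.~2]{He16a}. Choose $m>0$ such that $\sigma^m$ is trivial on $\widetilde W$ and
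$$y\sigma(y)\cdots\sigma^{m-1}(y)=t^\chi\quad\text{with }\chi\in X_*(S).$$
Then $\chi$ is fixed by the linear map $\bar y\sigma$ and is conjugate to $m\nu(b)$, so $\ell(t^\chi)=m\ell(y)$. Hence a wall between $\alc$ and $y\alc$ also separates $\alc$ from $\alc+\chi$. In particular,
\begin{equation}\label{transverse}
\text{no wall between $\alc$ and $y\alc$ is stable under translation by $\chi$.}
\end{equation}
Thus $y\sigma$ stabilizes an alcove of the centralizer of $\chi$. The group $J_y$ is the form of this centralizer with Frobenius $y\sigma$, so by Bruhat-Tits theory $S$ contains a maximal split torus of $J_y$. This gives the familiar formula
\begin{equation}\label{defect}
\defect(b)=\dim V^\sigma-\dim V^{\bar y\sigma}.
\end{equation}

\subsection{Break points}

Let $i$ run through the $\Gamma$-orbits of absolute simple roots. Let $\omega_i$ be the sum of the corresponding fundamental weights, so that $\sum_i\omega_i=\rho$. We call $i$ a \emph{break} of $[b]$ if the roots in $i$ are positive on $\nu(b)$. Following Chai's count of lattice points under a Newton polygon \cite{Ch}, we put
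$$p_i(b)=\langle\omega_i,\nu(b)-\lambda\rangle,\qquad r(b)=\sum_i\lfloor p_i(b)\rfloor .$$
The following properties are well known.

\begin{lemma}\label{poset}
Let $[b]$ and $[c]$ be two classes.
\begin{enumerate}
\item[(a)] If $i$ is a break of $[b]$, then $p_i(b)\in\mathbb Z$.
\item[(b)] If $[c]\not\leq[b]$, then $p_i(c)>p_i(b)$ for some break $i$ of $[c]$. In particular, $[b]<[c]$ implies $r(b)<r(c)$.
\item[(c)] $r(b)=\langle\rho,\nu(b)-\lambda\rangle-\frac12\defect(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The weight $\omega_i$ is $\Gamma$-invariant and integral on coroots. Hence $p_i(b)\equiv\langle\omega_i,\nu(b)-\mu\rangle$ modulo $\mathbb Z$ for every $t^\mu u\in\widetilde W$ lying in $[b]$.

(a) After $\sigma$-conjugating $t^\mu u$ by an element of $W$, the $u\sigma$-average of $\mu$ is $\nu(b)$. Then $u$ fixes $\nu(b)$, so it is a product of simple reflections fixing $\nu(b)$. These fix $\omega_i$, and therefore $\langle\omega_i,\nu(b)-\mu\rangle=0$.

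(b) Write $\nu(c)-\nu(b)=\delta_+-\delta_-$, where $\delta_+\neq0$ and $\delta_-$ are positive combinations of disjoint sets of simple coroots. If no break of $[c]$ occurred in $\delta_+$, then an invariant scalar product would give $(\nu(c),\delta_+)=0$, and hence $0\geq(\nu(c)-\nu(b),\delta_+)\geq(\delta_+,\delta_+)>0$. The second assertion follows from the first and (a).

(c) This says that $\defect(b)$ is twice the sum of the fractional parts of the $p_i(b)$. For unramified groups it is the formula of Kottwitz \cite{Ko06} and Hamacher \cite[Prop.~3.8]{Ha15b}. The general case follows; compare \cite[Prop.~3.9]{Sch}. Indeed, the simple coroots of $\Sigma$ are the images of the absolute ones, so the $\omega_i$ restrict to the $\sigma$-orbit sums of the fundamental weights of $\Sigma$. Take $t^\mu u$ straight. By \eqref{defect}, the formula only involves $\Sigma$, $\sigma$, and the image of $t^\mu u$ in the extended affine Weyl group of $\Sigma$. These data also arise from an unramified group.
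\end{proof}

Choose $N>0$ such that each $N\omega_i$ is a character of $T$. Inducing $-N\omega_i$ from $B$ gives a representation $E_i$ of $G$ over $F$ in which the weight $-N\omega_i$ has multiplicity one. Every other weight exceeds it by a sum of simple roots, at least one of which lies in $i$. The slopes of $b\sigma$ on $E_i$ are the values of the weights on $\nu(b)$. Hence
\begin{equation}\label{slope}
\text{the smallest slope is $-N\langle\omega_i,\nu(b)\rangle$, and it has multiplicity one if $i$ is a break of $[b]$.}
\end{equation}

\subsection{The Newton stratification}

Let $I_n\subset I$ be the $n$-th congruence subgroup. For large $n$, the class of a geometric point of $IxI$ depends only on its image $s$ in
$$X=IxI/I_n .$$
We denote this class by $[b_s]$. The sets $\{s\in X\mid[b_s]\leq[b]\}$ are closed. For these two facts see \cite[Thm.~A.1]{He16b} and \cite[Thm.~3.6]{RR}. (By \eqref{slope} they reduce, for any $G$, to the case of general linear groups, treated in \cite[Thms.~10.1 and 7.3]{HV}.)

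We fix such an $n$. Then $X\cong\mathbb A^{\ell(x)}\times I/I_n$ is an irreducible affine variety, and closures, components and codimensions of Newton strata are computed in $X$. Points of $X$ need not be closed. Since the Iwahori group scheme is smooth, the projection $IxI\to X$ has a section.

\section{Codimensions of Newton strata}\label{sec:codim}

This section is devoted to the following bound, in which $x$ need not be cordial.

\begin{prop}\label{bound}
Let $Z\subset X$ be closed and irreducible, with generic class $[b]$. Then
$$\codim Z\geq\tfrac12\bigl(\ell(x)-\ell(\eta(x))-\langle2\rho,\nu(b)\rangle+\defect(b)\bigr).$$
\end{prop}

We first estimate the dimension of an intersection of two Schubert cells, a question in which $\sigma$ plays no role. We then compare $Z$ with one such intersection.

\subsection{Folded segments}

For regular vectors $\xi,\zeta\in V$, let $d(\xi,\zeta)$ be the number of root hyperplanes $\ker\alpha$ separating them. This defines a metric on the set of Weyl chambers, invariant under $W$ and $\sigma$, with $d(uC,u'C)=\ell(u^{-1}u')$. For $z\in\widetilde W$, every root in $\Sigma$ is integral at $z(0)$ and nowhere integral on $\alc$. So $z(0)-\alc$ lies in a single open Weyl chamber, which we call $C_z$.

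\begin{lemma}\label{folds}
For $z,z'\in\widetilde W$, let $Y=\{gI\in IxI/I\mid zg\in Iz'I\}$ and
$$\Delta=d(C_z,\bar zvC)-d(C_{z'},\bar z'w^{-1}vC)-d(C_z,C_{z'}).$$
Then $\dim Y\leq\frac12\bigl(\ell(x)+\ell(z')-\ell(z)+\Delta\bigr)$.
\end{lemma}

\begin{proof}
Fix $o\in\alc$. Choose $a'\in\alc$ close to $0$, and then $a\in\alc$ still closer to $0$, so that
\begin{equation}\label{open}
z(a)-o\in C_z,\qquad z'(a')-o\in C_{z'},\qquad x(a')-a\in vC.
\end{equation}
These conditions are open, so we may assume that the segment from $a$ to $x(a')$ meets the walls one at a time. It runs through a minimal gallery of alcoves $x_j\alc$, where $x_j=s_1\cdots s_j$ for $0\leq j\leq l=\ell(x)$, the $s_j$ are simple affine reflections, and $x=x_l\tau$ with $\ell(\tau)=0$.

A point $gI\in IxI/I$ determines a unique sequence $I=g_0I,\dots,g_lI=g\tau^{-1}I$ with $g_{j-1}^{-1}g_j\in Is_jI$. Given $g_{j-1}I$, the choices for $g_jI$ form an affine line. Define $z_j\in\widetilde W$ by $zg_j\in Iz_jI$. If $z_{j-1}s_j>z_{j-1}$, then $z_j=z_{j-1}s_j$ on the whole line. Otherwise $z_j=z_{j-1}s_j$ at one point (a \emph{descent}), and $z_j=z_{j-1}$ at all other points (a \emph{fold}). Thus $Y$ is a finite union of pieces, indexed by sequences $(z_j)$ with $z_0=z$ and $z_l\tau=z'$. If a sequence has $e$ descents and $f$ folds, then $\ell(z')-\ell(z)=l-2e-f$, and its piece has dimension
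$$l-e=\tfrac12\bigl(\ell(x)+\ell(z')-\ell(z)+f\bigr).$$

It remains to show that $f\leq\Delta$. Apply $z_jx_j^{-1}$ to the part of the segment in the closure of $x_j\alc$, for each $j$. The result is a continuous path from $z(a)$ to $z'(a')$. It is straight except at the folds, where it is reflected in the wall between $z_{j-1}\alc$ and $z_{j-1}s_j\alc$. Its initial velocity lies in $\bar zvC$. Its final velocity lies in $\bar z'w^{-1}vC$, because $z_lx_l^{-1}=z'x^{-1}$. After moving $o$ slightly, which preserves \eqref{open}, the vector $P-o$ is regular at each fold point $P$. We follow the number $d(P-o,\zeta)$ along the path, where $P$ is the position and $\zeta$ the velocity.

On a straight piece from $P$ to $P'$, a root $\alpha$ can change sign on $P-o$ only by acquiring the sign of $\alpha(\zeta)$. So the number drops by exactly $d(P-o,P'-o)$. By the triangle inequality, these drops add up to at least $d(C_z,C_{z'})$.

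At a fold, the path arrives from $z_{j-1}\alc$ at a wall $\alpha=n$. This wall separates $z_{j-1}\alc$ from $o$, since $z_{j-1}s_j<z_{j-1}$. Choosing the sign of $\alpha$ so that $\alpha(o)<n$, we have $\alpha(P-o)>0>\alpha(\zeta)$ for the incoming velocity $\zeta$. Reflection in a hyperplane between two Weyl chambers brings one closer to the other, so $d(P-o,s_\alpha\zeta)<d(P-o,\zeta)$. Thus the number drops by at least $1$.

Comparing its initial and final values gives
$$d(C_z,\bar zvC)-d(C_{z'},\bar z'w^{-1}vC)\geq d(C_z,C_{z'})+f,$$
as required.
\end{proof}

\subsection{Comparing Newton strata and Schubert cells}

Let $y\in[b]$ be straight, with $m$ and $\chi$ as in Section \ref{sec:notation}. We choose a convenient element conjugating a given point to $y$, by translating far in the direction $\chi$.

\begin{lemma}\label{far}
Let $K\supset k$ be algebraically closed, and let $g\in G(K(\!(t)\!))$ have class $[b]$. Then there are $z\in\widetilde W$ and $h\in (IzI)(K)$ with $hg=y\sigma(h)$, such that $z'=y\sigma(z)$ satisfies
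$$\ell(z')=\ell(y)+\ell(z)\qquad\text{and}\qquad C_{z'}=\bar y\sigma(C_z).$$
\end{lemma}

\begin{proof}
Let $h_0$ be any solution of $hg=y\sigma(h)$. Since $\bar y\sigma$ fixes $\chi$, each $h_e=\chi(t)^eh_0$ with $e\geq 0$ is also a solution. Let $h_e\in Iz_eI$. By the multiplication rule for double cosets, $\ell(z_{e+1})\leq\ell(t^\chi)+\ell(z_e)$, with equality only if $z_{e+1}=t^\chi z_e$. Likewise $e\ell(t^\chi)\leq\ell(z_e)+\ell(z_0)$. So the integers $\ell(z_e)-e\ell(t^\chi)$ are non-increasing and bounded below. For all large $e$ we therefore have
$$z_{e+1}=t^\chi z_e,\qquad \ell(z_{e+1})=m\ell(y)+\ell(z_e).$$
The map $z\mapsto y\sigma(z)$ raises length by at most $\ell(y)$, and its $m$-th iterate is $z\mapsto t^\chi z$. Hence $z=z_e$ has the first property.

The chamber $C_{z'}$ contains $z'(0)-\alc$, while $\bar y\sigma(C_z)$ contains $z'(0)-y\alc$. They agree unless $z'(0)$ lies on one of the finitely many walls between $\alc$ and $y\alc$. Increasing $e$ by one translates $z'(0)$ by $\chi$. By \eqref{transverse}, it avoids these walls for large $e$.
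\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Let $\widetilde Z\subset IxI$ be the preimage of $Z$, and let $g\in\widetilde Z(K)$ be a geometric generic point. Take $h,z,z'$ from Lemma \ref{far}, and let $Y$ and $\Delta$ be as in Lemma \ref{folds}.

We first bound $\Delta$. Since $C_{z'}=\bar y\sigma(C_z)$ and $\bar z'=\bar y\sigma(\bar z)$, its first two terms are
$$d(C_z,\bar zvC)-d\bigl(C_z,\bar z\sigma^{-1}(w^{-1}v)C\bigr)\leq d\bigl(\sigma^{-1}(w^{-1}v)C,vC\bigr)=\ell(\eta(x)).$$
For the last term, write $C_z=u_0C$ and $u=u_0^{-1}\bar y\sigma(u_0)$, so that $d(C_z,C_{z'})=\ell(u)$. The map $\bar y\sigma$ is conjugate to $u\sigma$, which fixes the space $V^\sigma\cap V^u$ of dimension at least $\dim V^\sigma-\ell(u)$. By \eqref{defect}, $\ell(u)\geq\defect(b)$. Hence $\Delta\leq\ell(\eta(x))-\defect(b)$, and Lemma \ref{folds} gives
$$\dim Y\leq\tfrac12\bigl(\ell(x)+\langle2\rho,\nu(b)\rangle+\ell(\eta(x))-\defect(b)\bigr).$$

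It now suffices to show that $\codim Z\geq\ell(x)-\dim Y$. By the \emph{field} of a $K$-point of a $k$-variety we mean the algebraic closure in $K$ of its residue field. Let $K_0$ be the field of the point $Ih$ of $I\backslash IzI$. Write $h=h'zh''$ with $h'\in I(K)$ and $h''\in I(K_0)$, and put $g'=h''g$. Then
$$zg'=(h')^{-1}y\cdot\sigma(h).$$
Since lengths add, multiplication identifies $IyI\times^II\sigma(z)I$ with $Iz'I$. So $g'I\in Y(K)$, and the projection $Iz'I\to I\backslash I\sigma(z)I$ sends $zg'$ to $I\sigma(h)$. This projection is equivariant for the right action of $I$, and $I_{n'}$ acts trivially on its target for some $n'\geq n$.

Let $K_1$ be the field of the point $g'I_{n'}$ of $IxI/I_{n'}$. Then $I\sigma(h)$ is $K_1$-rational, and so is $Ih$ because $K_1$ is perfect. Thus $K_0\subset K_1$, and $gI_{n'}=(h'')^{-1}g'I_{n'}$ is $K_1$-rational. This point is generic in $\widetilde Z/I_{n'}$, so
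$$\dim\widetilde Z/I_{n'}\leq\trdeg_kK_1\leq\dim Y+\dim I/I_{n'}.$$
Since $\dim IxI/I_{n'}=\ell(x)+\dim I/I_{n'}$, the proposition follows.
\end{proof}

\begin{ex}
Let $G=\mathrm{GL}_n$ and let $[b]$ be superbasic. Then $\ell(y)=0$, so every solution $h$ satisfies Lemma \ref{far}. The permutation $\bar y$ is an $n$-cycle. The defect $n-1$ enters the bound simply because an $n$-cycle has at least $n-1$ inversions. This is the case for which extended semi-modules were used in \cite{Vi06}.
\end{ex}

\section{Purity and closure relations}\label{sec:purity}

We now show that the Newton point can be lowered at any given break in codimension one. Together with Proposition \ref{bound}, this yields the theorem.

\subsection{Purity at a break point}

\begin{prop}\label{purity}
Let $Z\subset X$ be closed and irreducible with generic class $[c]$, let $i$ be a break of $[c]$, and let $s\in Z$ satisfy $p_i(b_s)<p_i(c)$. Then $s$ lies on a closed irreducible subset of codimension one in $Z$ whose generic class $[c']$ satisfies $p_i(c')<p_i(c)$.
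\end{prop}

\begin{proof}
Let $R$ be the local ring of the normalization of $Z$ at a point above $s$, and let $K$ be an algebraic closure of its fraction field. A section of $IxI\to X$ and the representation $E_i$ give an invertible matrix $A$ over $R(\!(t)\!)$. By \eqref{slope}, the smallest slope of $A\sigma$ over $K$ has multiplicity one, so it is an integer. Multiplying $A$ by a power of $t$, we make it $0$. Then all slopes are positive exactly at the points where $p_i<p_i(c)$, in particular at the closed point. As normalization is finite, it suffices to find a prime of height one in $R$ at which all slopes are positive. Suppose that there is none.

Put $A_m=A\sigma(A)\cdots\sigma^{m-1}(A)$. By the Dieudonn\'e-Manin classification, all slopes at a point are positive if and only if the $A_m$ tend to $0$ there in the $t$-adic topology. It also gives $A=Q\diag(1,A')\sigma(Q)^{-1}$ over $K(\!(t)\!)$, where $A'\sigma$ has positive slopes. The first column $u$ of $Q$ and the first row $\varphi$ of $Q^{-1}$ satisfy
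\begin{equation}\label{eigen}
\varphi u=1,\qquad \varphi A_m=\sigma^m(\varphi),\qquad A_m-u\,\sigma^m(\varphi)\longrightarrow0\quad\text{$t$-adically.}
\end{equation}
In particular, the pole orders of the $A_m$ are bounded.

\smallskip
\emph{Claim.} All coefficients of $u$ and $\varphi$ are integral over $R$.
\smallskip

Let $\mathfrak p\subset R$ be a prime of height one, and let $|\cdot|$ be any extension to $K$ of the $\mathfrak p$-adic absolute value. Since $R$ is noetherian and normal, it is enough to show that all coefficients have absolute value at most $1$.

The coefficients of $\varphi A_m$ in a fixed degree are $R$-linear combinations of a finite set of coefficients of $\varphi$, and this set does not depend on $m$. By the second relation in \eqref{eigen}, the $q^m$-th powers of any coefficient of $\varphi$ are therefore bounded. This proves the assertion for $\varphi$.

If $\sum u_at^a$ is an entry of $u$ and $\sum\varphi_et^e$ is an entry of $\varphi$, the corresponding entry of $u\,\sigma^m(\varphi)$ has as its coefficient of $t^j$ the finite sum
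\begin{equation}\label{sum}
\sum_{a+e=j}u_a\varphi_e^{q^m}.
\end{equation}
For fixed $j$ and large $m$, this is also the corresponding coefficient of $A_m$, by \eqref{eigen}. If all coefficients of $\varphi$ had absolute value less than $1$, each such sum would lie in $\mathfrak p$ for large $m$. Then the $A_m$ would tend to $0$ modulo $\mathfrak p$, which we have excluded. So some entry of $\varphi$ has a coefficient with $|\varphi_{e_0}|=1$, and we take $e_0$ minimal. Suppose that an entry of $u$ has a coefficient with $|u_{a_0}|>1$, and take $a_0$ minimal. In \eqref{sum} for $j=a_0+e_0$, the terms with $a<a_0$ have absolute value at most $1$, and those with $e<e_0$ tend to $0$. For large $m$ the sum thus has absolute value $|u_{a_0}|>1$, although it lies in $R$. This contradiction proves the claim.

By \eqref{eigen} we have $\varphi A_m\sigma^m(u)=1$ for all $m$. The claim allows us to reduce this identity modulo a maximal ideal of the integral closure of $R$ in $K$. There the $A_m$ tend to $0$, while the pole order of $\sigma^m(u)$ stays fixed. This is a contradiction.
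\end{proof}

\subsection{The Newton strata of a cordial element}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{cordial} and Lemma \ref{poset}(c), Proposition \ref{bound} says that
\begin{equation}\label{cordialbound}
\codim Z\geq r(b_x)-r(c)
\end{equation}
for every closed irreducible $Z\subset X$ with generic class $[c]$.

Let $s\in X$, and let $[b]\in B(G)$ be any class with $[b_s]\leq[b]\leq[b_x]$. We construct closed irreducible sets $X=Z_0\supset Z_1\supset\cdots$ containing $s$, with $\codim Z_j=j$. Write $[c_j]$ for the generic class of $Z_j$. If $[c_j]\leq[b]$, we stop. Otherwise Lemma \ref{poset}(b) gives a break $i$ of $[c_j]$ with $p_i(c_j)>p_i(b)\geq p_i(b_s)$, and Proposition \ref{purity} gives $Z_{j+1}$ with $p_i(c_{j+1})<p_i(c_j)$. By semicontinuity, $[c_{j+1}]<[c_j]$. Since $p_i(c_j)$ is an integer, the non-negative integer
$$\sum_{i'}\max\bigl(0,\lfloor p_{i'}(c_j)\rfloor-\lfloor p_{i'}(b)\rfloor\bigr)$$
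decreases strictly at this step. Its initial value is $r(b_x)-r(b)$, so the construction stops at some $Z_m$ with $m\leq r(b_x)-r(b)$. Together with \eqref{cordialbound}, this gives
$$r(b_x)-r(c_m)\leq m\leq r(b_x)-r(b).$$
But $[c_m]\leq[b]$, and $r$ is strictly increasing. Hence $[c_m]=[b]$ and $m=r(b_x)-r(b)$.

In particular $[b]\in B(G)_x$, which proves saturation. Moreover $s$ lies in the closure of the stratum of $[b]$. This gives one inclusion in (b), and the other is semicontinuity.

For (a), let $s$ be the generic point of an irreducible component of the stratum of $[b]$. The generic point of $Z_m$ lies in the same stratum and specializes to $s$, so it equals $s$. The component therefore has codimension $r(b_x)-r(b)$. The chain $[b]=[c_m]<\dots<[c_0]=[b_x]$ has this length and lies in $B(G)_x$. No chain from $[b]$ to $[b_x]$ in $B(G)$ is longer, because $r$ is strictly increasing and takes integer values.
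\end{proof}

\end{document}
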